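\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Gap solitons of the Schr\"odinger-Poisson system\\ at every frequency and every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

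\begin{abstract}
We study the system $-\Delta u+Vu+\phi u=f(u)$, $-\Delta\phi=u^{2}$ in $\R^{3}$, where $V$ is periodic and $0$ lies in a finite spectral gap of $-\Delta+V$. The problem is strongly indefinite, lacks compactness, and has two nonlinear terms which may compete. We obtain infinitely many solutions of finite mass, with no small parameter, for every bounded periodic $V$ and every odd $f\in C^{1}$ such that $f'(t)=O(t^{2})$ at the origin. This includes the Gross-Pitaevskii-Poisson system and all powers $f(t)=\pm|t|^{p-1}t$ with $p\ge3$. For $f(t)=|t|^{p-1}t$ with $2<p<3$ we reach the same conclusion, also below the spectrum, when $V$ is of class $C^{2}$ and has a nondegenerate critical point.
\end{abstract}

\begin{keyword}
\MSC 35J60 \sep 35Q55 \sep 58E05
\end{keyword}

\end{frontmatter}

\section{Introduction}

In the mean field approximation, the wave function $\Psi$ of a condensate of charged bosons obeys
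\begin{equation}\label{evol}
\begin{cases}
i\,\partial_{t}\Psi=-\Delta\Psi+(V_{\rm ext}+\phi)\Psi+g\,|\Psi|^{p-1}\Psi,\\
-\Delta\phi=k\,|\Psi|^{2}.
\end{cases}
\end{equation}
Here $k>0$ measures the electrostatic repulsion, and $g$ the short-range interaction, which is attractive for $g<0$. The choice $p=3$ gives the Gross-Pitaevskii-Poisson system. In a crystal or an optical lattice the external potential is periodic, and the spectrum of $-\Delta+V_{\rm ext}$ consists of bands separated by gaps. A standing wave $\Psi=e^{-i\omega t}u(x)$ of finite mass, with $\omega$ in a gap, is called a {\em gap soliton}. We ask whether gap solitons exist at every such frequency, whatever the strength of the two interactions.

Setting $V=V_{\rm ext}-\omega$ and normalizing $k=1$, we are led to
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+V\,u+\phi\,u=f(u),\\
-\Delta\phi=u^{2},
\end{cases}
\qquad\text{in }\R^{3}.
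\end{equation}
Following Benci and Fortunato \cite{BF}, we solve the second equation by $\phi=\phi_{u}:=\frac{1}{4\pi|x|}*u^{2}$. The first one is then the Euler-Lagrange equation of
\[
J(u)=\frac12\int\left(|\nabla u|^{2}+V\,u^{2}\right)\mathrm{d}x+\frac14\int\phi_{u}\,u^{2}\dd x-\int F(u)\dd x,\qquad F(t)=\int_{0}^{t}f(s)\dd s.
\]
By a solution of \eqref{SP} we mean a real $u\in H^{2}(\R^{3})$ which solves it with $\phi=\phi_{u}$. We write $H=-\Delta+V$, and $|\cdot|_{q}$ for the $L^{q}$-norm.

Let us first recall what is known when $H$ is positive definite, taking $f(t)=|t|^{p-1}t$ as a model. For constant $V$, Ruiz \cite{Ruiz} found solutions for all $p\in\left]2,5\right[$ and showed that $p=2$ is a threshold. Ground states were obtained by Azzollini and Pomponio \cite{AP}. Periodic potentials were treated by Zhao and Zhao \cite{ZZ} and by Sun and Ma \cite{SM} for $3$-superlinear nonlinearities. For $p\in\left]2,3\right[$ the usual arguments rest on the Pohozaev identity and on conditions on $\nabla V(x)\cdot x$ which non-constant periodic potentials do not satisfy.

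Much less is known when $H$ is indefinite. Zhao \emph{et al.}\ \cite{ZLZ} considered steep potential wells with a small Poisson term. Chen and Liu \cite{CL} needed no smallness for coercive $V$ and $p>3$, and Liu and Wu \cite{LW} allowed a bounded $V$ when the nonlinearity has a weight vanishing at infinity. Liu and Mosconi \cite{LM}, whose paper is our starting point, reached the range $p\in\left]2,5\right[$, and thus the Gross-Pitaevskii-Poisson system, for coercive potentials with some control on $\nabla V(x)\cdot x$. In all these works the negative space of $H$ has finite dimension, and either the potential or a weight provides compactness.

Both features are lost when $V$ is periodic and $0$ lies in a finite gap. There is a satisfactory theory if only one of the two nonlinear terms is present: see \cite{KS,Pankov,SW} for the local equation, and Buffoni \emph{et al.}\ \cite{BJS} and Ackermann \cite{Ack} for purely nonlocal ones. The latter paper gives infinitely many solutions of \eqref{SP} for $f=0$. For competing terms, the closest results we know require one of them to dominate. Chen and Xiao \cite{CX} found a solution of the analogue of \eqref{SP} in which both nonlinear terms have the opposite sign, for sufficiently small coupling. Bieganowski \cite{Bie} treated two competing local terms, one of which has a large coefficient. We are not aware of any non-perturbative existence result for \eqref{SP} in a finite gap with $f(t)=|t|^{p-1}t$, for any value of $p$.

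Our main result needs only the following assumptions.
\begin{itemize}
\item[$(V_{0})$] $V\in L^{\infty}(\R^{3})$ is periodic with respect to a lattice of rank three, and $0\notin\sigma(H)$.
\item[$(f_{0})$] $f\in C^{1}(\R)$ is odd and $f'(t)=O(t^{2})$ as $t\to0$.
\end{itemize}

\begin{theorem}\label{thA}
Suppose that $(V_{0})$ and $(f_{0})$ hold and $\inf\sigma(H)<0$. Then \eqref{SP} has a sequence of nontrivial solutions $u_{j}$ such that
\[
|u_{j}|_{\infty}\to0,\qquad |u_{j}|_{2}\to+\infty,\qquad J(u_{j})\to-\infty.
\]
\end{theorem}

Nothing is assumed on the sign, the size or the growth of $f$. Thus \eqref{evol} has infinitely many gap solitons, distinct modulo translations and phases, for every bounded periodic $V_{\rm ext}$, every $\omega$ in a finite gap, every $k>0$, every $g\in\R$ and every $p\ge3$. Critical and supercritical powers are included.

Our second result covers the remaining exponents considered in \cite{LM}, under an assumption which holds on an open and dense set of $C^{2}$ periodic potentials:
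\begin{itemize}
\item[$(V_{1})$] $V\in C^{2}(\R^{3})$ has at least one nondegenerate critical point.
\end{itemize}

\begin{theorem}\label{thB}
Suppose that $(V_{0})$ and $(V_{1})$ hold and $f(t)=|t|^{p-1}t$ with $p\in\left]2,3\right[$. Then \eqref{SP} has a sequence of solutions $u_{j}$ such that $|u_{j}|_{2}\to+\infty$.
\end{theorem}

Here $H$ may also be positive definite, and the result appears to be new in that case too. Since $p\ne2$, arbitrary $k>0$ and $g<0$ are reduced to \eqref{SP} by scaling. For the optical lattice $V_{\rm ext}=A\sum_{i}\sin^{2}(\pi x_{i})$, for example, the two theorems give infinitely many gap solitons for all $p>2$, $k>0$, $g<0$ and all $\omega$ in a finite gap. Theorem \ref{thB} is false for $1<p\le2$ (Remark \ref{sharp}). We do not know whether $(V_{1})$ can be dropped.

The usual variational tools meet two obstacles.
\begin{itemize}
\item The linking theorem of \cite{KS} and the generalized Nehari manifold of \cite{Pankov,SW} require the non-quadratic part of $J$ to have a sign. For a focusing power it is negative on concentrated functions and positive on spread out ones.
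\item Boundedness of $(PS)$ sequences does not follow from the standard computation, even for $p>3$, because the quadratic part is strongly indefinite. The dilation argument of \cite{LM} is not available for periodic $V$.
\end{itemize}
In both proofs we get around them by using the total charge as a large parameter.

For Theorem \ref{thA} we compare \eqref{SP} with a linear optimization problem: find the least Dirichlet energy $d$ of a potential which pushes a prescribed number of eigenvalues of $H$ across $0$. An energy of order $L$ is enough to move $L^{3}$ eigenvalues, so that $o(L^{2})$ of them are worth $o(1)$. After a truncation of $F$, a Morse index estimate gives a critical point whose linearization moves the prescribed number of eigenvalues, with a Coulomb energy which barely exceeds $d$. We then show that the short-range part of the Coulomb field, together with the other terms of the linearization, moves only a small multiple of $L^{2}$ eigenvalues. Hence the long-range part carries almost all of the energy $d$, and almost nothing is left for the short-range part. This forces $u$ to be small in $L^{4}\cap L^{\infty}$, and the truncation turns out to be inactive.

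For Theorem \ref{thB} we place many narrow spikes, pinned by the lattice, near a large sphere. Their own electrostatic potential shifts the frequency on the sphere to a value at which such spikes exist. Away from the sphere the shifted frequency runs through the lower bands, which may produce many almost resonant modes. We deal with these by the Borsuk-Ulam theorem, and this is where $p<3$ is needed.

Theorem \ref{thA} is proved in Section 2 and Theorem \ref{thB} in Section 3. The two sections are independent. We take the lattice to be $\Z^{3}$; in general one only has to replace cubes by parallelepipeds.

\section{The cubic and supercubic case}

In this section we assume $(V_{0})$, $(f_{0})$ and $\inf\sigma(H)<0$, and we set $\beta=\operatorname{dist}(0,\sigma(H))$ and $m=|V|_{\infty}$. The letters $C,c$ denote positive constants depending only on $V$ and $f$.

We start with a Liouville theorem in the spirit of Agmon and H\"ormander \cite{AH}. It relies on the theorem of Thomas \cite{Thomas} (see \cite[Theorem XIII.100]{RS}) that a Schr\"odinger operator on $\R^{3}$ with bounded periodic potential has no eigenvalues.

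\begin{lemma}\label{liouville}
Let $\lambda\in\R$ and let $v\in H^{2}_{\rm loc}(\R^{3})$ solve $(H+\lambda)v=0$. If $\int v^{2}(1+|x|)^{-1}\dd x<\infty$, then $v=0$.
\end{lemma}

\begin{proof}
Let $H_{\xi}=(-i\nabla+\xi)^{2}+V$ on $L^{2}(\R^{3}/\Z^{3})$, and let $\Sigma$ be the set of $\xi\in\R^{3}$ for which $H_{\xi}+\lambda$ is not invertible. By Thomas' theorem $\Sigma$ has measure zero. The family $H_{\xi}$ is analytic with compact resolvent, so $\Sigma$ is locally the zero set of a real analytic function $\delta\not\equiv0$, namely the determinant of $H_{\xi}+\lambda$ on its spectral subspace near $0$.

Define the distribution $T$ by $\langle T,\zeta\rangle=\int v\,\check\zeta\dd x$, where $\check\zeta(x)=\int e^{i\xi\cdot x}\zeta(\xi)\dd\xi$. By assumption $T\in H^{-1/2}(\R^{3})$. Given $\zeta\in C_{c}^{\infty}(\R^{3}\setminus\Sigma)$, the function
\[
z(x)=\int e^{i\xi\cdot x}\zeta(\xi)\left[(H_{\xi}+\lambda)^{-1}1\right](x)\dd\xi
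\]
solves $(H+\lambda)z=\check\zeta$. Integration by parts in $\xi$ shows that its $H^{2}$-norm on $\gamma+[0,1]^{3}$, $\gamma\in\Z^{3}$, decays faster than any power of $|\gamma|$. Hence $\langle T,\zeta\rangle=\int v\,(H+\lambda)z\dd x=0$, that is, $\supp T\subseteq\Sigma$.

Suppose that $\supp T$ meets a ball on which $\delta$ is defined. Choose a point of $\supp T$ in this ball at which the order of vanishing $l\ge1$ of $\delta$ is minimal. Some derivative of $\delta$ of order $l-1$ has nonzero gradient at that point, and it vanishes on $\supp T$. So, near that point, $\supp T$ lies in a smooth hypersurface. After localizing and flattening we get a nonzero element of $H^{-1/2}(\R^{3})$ with compact support in $\{\xi_{3}=0\}$. Its Fourier transform is a polynomial in $x_{3}$ and belongs to $L^{2}((1+|x|)^{-1}\mathrm{d}x)$, which is impossible. Thus $T=0$.
\end{proof}

\begin{lemma}\label{local}
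For all $K,\eta>0$ there exists $\rho\ge1$ such that, for all $x\in\R^{3}$, $|\lambda|\le K$ and $v\in H^{2}_{\rm loc}(\R^{3})$,
\[
|v(x)|\le\eta\left(\int_{B_{\rho}(x)}\frac{v^{2}(y)}{1+|x-y|}\dd y\right)^{1/2}+\rho\,\|(H+\lambda)v\|_{L^{2}(B_{\rho}(x))}.
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for $\rho=j$ and some $x_{j},\lambda_{j},v_{j}$. We may take $x_{j}\in[0,1]^{3}$ and $v_{j}(x_{j})=1$. Then $v_{j}$ and $\Delta v_{j}$ are bounded in $L^{2}_{\rm loc}$, so a subsequence converges weakly in $H^{2}_{\rm loc}$ and locally uniformly. The limit is nonzero and contradicts Lemma \ref{liouville}.
\end{proof}

As in \cite{Pankov}, we first solve the problem on the tori $\T_{n}=\R^{3}/n\Z^{3}$, with estimates independent of $n$. Functions on $\T_{n}$ are identified with periodic functions on $\R^{3}$. Until the limit $n\to\infty$ is taken, norms and integrals are over $\T_{n}$ unless a domain is indicated.

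Let $X=H^{1}(\T_{n})$, with norm $\|\cdot\|$. By Floquet theory the spectrum of $H$ on $\T_{n}$ is contained in its spectrum on $\R^{3}$. Hence $X=X_{-}\oplus X_{+}$, where $X_{\pm}$ are the positive and negative spaces of $H$, and
\begin{equation}\label{gap}
|Hv|_{2}\ge\beta|v|_{2}\quad\text{on }H^{2}(\T_{n}),\qquad \pm\langle Hv,v\rangle\ge c\|v\|^{2}\quad\text{on }X_{\pm}.
\end{equation}
Put $\nu=\dim X_{-}<\infty$. For bounded $\varphi$, let $\ind(H+\varphi)$ be the number of negative eigenvalues of $H+\varphi$. It equals the least codimension of a subspace of $X$ on which the form of $H+\varphi$ is nonnegative.

The next lemma says that a bounded potential $W$ with integral $O(L)$ raises the spectrum less than a small multiple of $1/L$ does, up to $o(L^{2})$ eigenvalues.

\begin{lemma}\label{count}
For all $K\ge1$ and $\eps\in\left]0,1\right[$ there exists $L_{0}$ with the following property. If $n\ge L\ge L_{0}$ and
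\[
|\varphi|\le K,\qquad 0\le W\le K,\qquad \int\left(|\nabla\varphi|^{2}+W\right)\mathrm{d}x\le KL,
\]
then $\ind(H+\varphi+\eps/L)\le\ind(H+\varphi+W)+\eps L^{2}$.
\end{lemma}

\begin{proof}
Let $A=H+\varphi$ and $t=\eps/L$. Let $\mu_{i}$ be the eigenvalues of $A$ below $-t$, let $e_{i}$ be corresponding orthonormal eigenfunctions, and let $Z$ be their span. Since $|\mu_{i}|\le m+K$,
\begin{equation}\label{reg}
|v|_{\infty}+|D^{2}v|_{2}\le C_{K}|v|_{2}\qquad\text{for }v\in Z.
\end{equation}
Take $\eta$ with $16K\eta^{2}=\eps^{2}/2$, and $\rho$ from Lemma \ref{local}. We may assume $n>2\rho$. For a small $\theta>0$, call a unit cube of the lattice {\em bad} if it contains a point $x$ with $\int_{B_{\rho}(x)}|\nabla\varphi|^{2}>\theta^{2}$. There are at most $C\rho^{3}\theta^{-2}KL$ bad cubes. Let $\Omega$ be their union.

Let $x\notin\Omega$, and let $v$ be a combination of the $e_{i}$ with $|\mu_{i}|\le\theta$, with $|v|_{2}=1$. We apply Lemma \ref{local} with $\lambda$ equal to the mean of $\varphi$ on $B_{\rho}(x)$. By \eqref{reg} and the Poincar\'e inequality,
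\[
|v(x)|\le\eta+\rho\,(\theta+C_{K}\rho\,\theta)\le2\eta,
\]
once $\theta=\theta(K,\eps)$ is fixed small enough. Maximizing over $v$ gives $\sum_{|\mu_{i}|\le\theta}e_{i}^{2}(x)\le4\eta^{2}$. In the same way \eqref{reg} gives $\sum_{i}e_{i}^{2}\le C_{K}^{2}$. Therefore the trace of the form $v\mapsto\int_{\T_{n}\setminus\Omega}Wv^{2}$ on $Z$, with respect to the scalar product $-\langle A\cdot,\cdot\rangle$, is
\[
\int_{\T_{n}\setminus\Omega}W\sum_{i}\frac{e_{i}^{2}}{|\mu_{i}|}\dd x\le KL\left(\frac{4\eta^{2}}{t}+\frac{C_{K}^{2}}{\theta}\right)=\frac{\eps L^{2}}{8}+O(L).
\]
Here and below $O(\cdot)$ depends on $K$ and $\eps$. It follows that $\int_{\T_{n}\setminus\Omega}Wv^{2}\le-\frac14\langle Av,v\rangle$ on a subspace of $Z$ of codimension at most $\eps L^{2}/2+O(L)$.

Next divide the bad cubes into cubes of side $s$, where $s$ is a small multiple of $t^{1/4}$. If $v\in Z$ is orthogonal to the affine functions on each of these, the Poincar\'e inequality and \eqref{reg} give
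\[
\int_{\Omega}Wv^{2}\dd x\le CKs^{4}|D^{2}v|_{2}^{2}\le\frac t4|v|_{2}^{2}\le-\frac14\langle Av,v\rangle.
\]
This imposes $O(Ls^{-3})=O(L^{7/4})$ linear conditions. So $A+W$ is negative definite on a subspace of $Z$ of codimension at most $\eps L^{2}/2+O(L^{7/4})$, and the claim follows.
\end{proof}

A small constant shift can in turn be traded for a small multiple of the potential.

\begin{lemma}\label{shift}
Let $0\le\varphi\le\Lambda$. For $t>0$ small, depending only on $\beta$ and $\Lambda$, and $s=8\Lambda t/\beta^{2}$, we have $\ind(H+(1+s)\varphi)\le\ind(H+\varphi+t)$.
\end{lemma}

\begin{proof}
Let $A=H+\varphi$ and $v=v_{0}+v_{1}$, with $v_{0}$ and $v_{1}$ in the spectral subspaces of $A$ for $[-t,\beta/2]$ and $\left]\beta/2,+\infty\right[$. By \eqref{gap}, $|\varphi v_{0}|_{2}\ge|Hv_{0}|_{2}-|Av_{0}|_{2}\ge\frac\beta2|v_{0}|_{2}$, hence $\int\varphi v_{0}^{2}\ge\frac{\beta^{2}}{4\Lambda}|v_{0}|_{2}^{2}$. Since $v^{2}\ge\frac12v_{0}^{2}-v_{1}^{2}$,
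\[
\langle(A+s\varphi)v,v\rangle\ge\left(\frac{s\beta^{2}}{8\Lambda}-t\right)|v_{0}|_{2}^{2}+\left(\frac\beta2-s\Lambda\right)|v_{1}|_{2}^{2}\ge0.
\]
Such functions $v$ form a subspace of codimension $\ind(A+t)$.
\end{proof}

We now introduce the linear optimization problem. For $0\le\varphi\in X\cap L^{\infty}$ set
\[
N(\varphi)=\nu-\ind(H+\varphi),\qquad D(\varphi)=\int\left(|\nabla\varphi|^{2}+n^{-2}\varphi^{2}\right)\mathrm{d}x,
\]
and let $d_{k}=\inf\{D(\varphi):N(\varphi)\ge k\}$. Thus $N(\varphi)$ counts the eigenvalues which $\varphi$ pushes across $0$, a quantity of the kind studied in \cite{ADH}.

\begin{proposition}\label{optimal}
For all integers $L\ge1$ and $n\ge CL$ there exists $k\ge1$ such that $d_{k}\le CL$ and, for all $j\ge0$,
\begin{equation}\label{slope}
N(\varphi)\ge k-j\quad\Longrightarrow\quad D(\varphi)\ge d_{k}-Cj/L^{2}.
\end{equation}
\end{proposition}

\begin{proof}
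We claim that $d_{L^{3}}\le CL$. Let $\mu=\inf\sigma(H)\le-\beta$ and let $\kappa>0$ be small. By Weyl's criterion there is $0\ne\zeta\in C_{c}^{\infty}(\R^{3})$ with $\|(H-\mu)\zeta\|_{L^{2}(\R^{3})}\le\kappa\beta\|\zeta\|_{L^{2}(\R^{3})}$. Let $Z$ be spanned by $L^{3}$ lattice translates of $\zeta$ with disjoint supports, contained in a cube $Q\subseteq\T_{n}$ of side comparable to $L$. Every $z\in Z$ satisfies $|(H-\mu)z|_{2}\le\kappa\beta|z|_{2}$, so its component $z_{+}$ in $X_{+}$ satisfies $|z_{+}|_{2}\le\kappa|z|_{2}$. In particular $Z\oplus X_{+}$ has codimension $\nu-L^{3}$.

Let $u=z+v$ with $z\in Z$, $v\in X_{+}$. Then $u_{-}=z_{-}$ and $\langle Hu,u\rangle\ge\beta|u_{+}|_{2}^{2}-m|z|_{2}^{2}$. If $\langle Hu,u\rangle<0$, then $|u_{+}|_{2}\le C|z|_{2}$, and for $\kappa$ fixed small enough
\[
\int_{Q}u\,z\dd x\ge|z_{-}|_{2}^{2}-|u_{+}|_{2}|z_{+}|_{2}\ge\frac12|z|_{2}^{2},\qquad\text{whence}\qquad\int_{Q}u^{2}\dd x\ge\frac14|z|_{2}^{2}.
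\]
So $H+\varphi\ge0$ on $Z\oplus X_{+}$ whenever $\varphi\ge0$ and $\varphi=4m$ on $Q$. A cut-off function at scale $L$ has these properties and $D(\varphi)\le CL$, which proves the claim.

Now let $k$ minimize $d_{k}/k$ over $1\le k\le L^{3}$. Then $d_{k}\le d_{L^{3}}\le CL$ and $d_{k}/k\le C/L^{2}$. Moreover $D(\varphi)\ge\frac{d_{k}}{k}\min\{N(\varphi),k\}$ for every $\varphi$, which gives \eqref{slope}.
\end{proof}

The following is a finite dimensional form of the Morse index estimates of Bahri and Lions \cite{BL} and Tanaka \cite{Tanaka}. We include a short proof.

\begin{lemma}\label{morse}
Let $\Phi\in C^{2}(\R^{\nu})$ be even, with $\Phi''(0)$ positive definite and $\Phi(w)\to-\infty$ as $|w|\to\infty$. Let $E$ be a subspace of dimension $k\ge1$. Then $\Phi$ has a critical point $w\ne0$ such that $\Phi(w)\le\max_{E}\Phi$ and $\Phi''(w)\le0$ on some subspace of dimension $k$.
\end{lemma}

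\begin{proof}
Let $a=\min_{|w|\le1}\Phi$ and $b=\max_{E}\Phi$. Assume first that $\Phi$ is a smooth Morse function, and suppose that all critical points with values in $[a,b]$ have index less than $k$. The set $Z$ of points which converge to one of them under the flow $\dot w=\nabla\Phi(w)$ is a finite union of immersed manifolds of dimension less than $k$. By transversality, a generic subspace of dimension $\nu-k+1$ meets $Z$ in an at most countable set. It therefore contains a sphere $S\cong S^{\nu-k}$, centered at $0$ and of radius less than $1$, which misses $Z$. By compactness the flow, which is odd, carries $S$ into $\{\Phi>b\}$ in finite time. But by the Borsuk-Ulam theorem every odd continuous image of $S$ meets $E$, since $E$ has codimension $\nu-k$. This contradiction gives a critical point of index at least $k$ with value in $[a,b]$.

In general, convolve $\Phi$ with an even mollifier and add a small generic negative definite quadratic form. By Sard's theorem this yields even Morse functions which converge to $\Phi$ in $C^{2}_{\rm loc}$ and tend to $-\infty$ at infinity uniformly. The critical points found above are bounded, and any limit point $w$ has the stated properties. It is nonzero because $\Phi''(0)>0$.
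\end{proof}

We turn to the nonlinear problem. As we look for solutions with $|u|\le1$, we may multiply $f$ by an even cut-off function and assume that it has compact support. With $g(t)=t^{4}/(1+t^{2})$ and $\omega(t)=\min\{t^{2},1\}$ we then have
\begin{equation}\label{fg}
|F|+|tf|+|tg'|+\omega^{2}\le Cg,\qquad f^{2}+(g')^{2}\le Cg\,\omega,\qquad|f'|+|g''|\le C\omega.
\end{equation}
We use a second, nonlocal truncation of the type introduced in \cite{JLC}. Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,+\infty[$. For $\eps\in\left]0,1\right[$ put
\[
P(u)=\int g(u)\dd x,\qquad R(u)=\chi\left(\frac{P(u)}{\eps}\right)\int F(u)\dd x.
\]
Then $R\in C^{2}(X)$ is even, vanishes where $P\ge2\eps$, and $R'(u)v=\int h_{u}v\dd x$ with
\[
h_{u}=\chi\left(\frac{P(u)}{\eps}\right)f(u)+\frac1\eps\,\chi'\left(\frac{P(u)}{\eps}\right)\left(\int F(u)\dd x\right)g'(u).
\]
In particular $h_{u}=f(u)$ if $P(u)\le\eps$. By \eqref{fg} and the Cauchy-Schwarz inequality,
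\[
\left(\int\left(|f(u)|+|g'(u)|\right)|v|\dd x\right)^{2}\le CP(u)\int\omega(u)v^{2}\dd x,\qquad\int\omega(u)v^{2}\dd x\le CP(u)^{1/2}\|v\|^{2}.
\]
These inequalities and \eqref{fg} give, for all $u,v\in X$,
\begin{gather}
|R(u)|+|R'(u)u|+|h_{u}|_{2}^{2}\le C\eps,\qquad|h_{u}|\le C\min\{|u|,|u|^{3}\},\label{R1}\\
|R''(u)[v,v]|\le C\min\left\{\int u^{2}v^{2}\dd x,\ \sqrt\eps\,\|v\|^{2}\right\}.\label{R2}
\end{gather}

For $1\le r\le n$ let $G_{r}=(-\Delta+r^{-2})^{-1}$ on $\T_{n}$. It acts on periodic functions by convolution with $e^{-|x|/r}/(4\pi|x|)$. By Fourier series, the kernel of $G_{n}-G_{r}$ is positive semidefinite and
\begin{equation}\label{kernel}
0\le(G_{n}-G_{r})(x,y)\le\frac1{n^{3}}\sum_{\xi\in\frac{2\pi}{n}\Z^{3}}\left(\frac1{|\xi|^{2}+n^{-2}}-\frac1{|\xi|^{2}+r^{-2}}\right)\le\frac Cr.
\end{equation}
Our truncated functional is
\[
I(u)=\frac12\langle Hu,u\rangle+\frac14\int u^{2}\,G_{n}(u^{2})\dd x-R(u),\qquad u\in X.
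\]
We write $\phi=G_{n}(u^{2})$, so that $D(\phi)=\int\phi\,u^{2}\dd x$. The next bound uses the maximum principle for combinations of $|u|$ and $\phi$, a device found in \cite{Ruiz,Sol}.

\begin{lemma}\label{apriori}
There exists $\Lambda$, depending only on $V$ and $f$, such that every critical point $u$ of $I$ satisfies $|u|+|\nabla u|+\phi\le\Lambda$. Moreover $|u|_{2}^{2}\le C\,(D(\phi)+\eps)$.
\end{lemma}

\begin{proof}
We have $Hu+\phi u=h_{u}$. By \eqref{R1} and Kato's inequality, $(-\Delta+n^{-2})|u|\le(a-\phi)|u|$ with $a>0$ depending only on $V$ and $f$. Hence
\[
(-\Delta+n^{-2})(|u|-\phi)\le(a-|u|)\,|u|.
\]
The right hand side is nonpositive where $|u|-\phi>a$, so testing with $(|u|-\phi-a)^{+}$ gives $|u|\le\phi+a$. Consequently
\[
(-\Delta+n^{-2})(\phi+2|u|)\le(|u|+2a-2\phi)\,|u|\le(3a-\phi)\,|u|.
\]
Where $\phi+2|u|>11a$ we have $\phi>3a$, so the same argument gives $\phi+2|u|\le11a$. The gradient bound follows from elliptic estimates. Finally, \eqref{gap} and \eqref{R1} give $\beta^{2}|u|_{2}^{2}\le2\Lambda D(\phi)+C\eps$.
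\end{proof}

\begin{proposition}\label{exist}
Let $\eps$ be small and let $L,n,k$ be as in Proposition \ref{optimal}. Then $I$ has a critical point $u\ne0$ such that
\begin{equation}\label{upper}
D(\phi)\le d_{k}+C\eps,\qquad|u|_{2}^{2}\le CL,
\end{equation}
and $I''(u)\ge0$ on a subspace of $X$ of codimension $\nu-k$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{hess}
I''(u)[v,v]=\langle(H+\phi)v,v\rangle+2\int uv\,G_{n}(uv)\dd x-R''(u)[v,v].
\end{equation}
By \eqref{gap} and \eqref{R2}, $I''(u)[v,v]\ge c\|v\|^{2}$ for all $u\in X$ and $v\in X_{+}$ if $\eps$ is small. As in \cite{BJS} we can therefore eliminate $X_{+}$, setting
\[
\Phi(w)=-\min_{v\in X_{+}}I(w+v),\qquad w\in X_{-}.
\]
The minimizer $v(w)$ is unique, odd, and of class $C^{1}$ by the implicit function theorem. Thus $\Phi$ is even and $C^{2}$, its critical points $w$ give critical points $u=w+v(w)$ of $I$, and
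\begin{equation}\label{schur}
\Phi''(w)[z,z]=-\min_{v\in X_{+}}I''(w+v(w))[z+v,z+v].
\end{equation}
In particular $\Phi''(0)>0$. Keeping only the zero Fourier mode we get $\int u^{2}G_{n}(u^{2})\ge|u|_{2}^{4}/n$, so $\Phi\to-\infty$ at infinity.

Choose $\varphi$ with $N(\varphi)\ge k$ and $D(\varphi)\le d_{k}+\eps$. The form of $H+\varphi$ is coercive on $X_{+}$. The orthogonal complement of $X_{+}$ with respect to this form has dimension $\nu$, and contains a subspace of dimension $N(\varphi)$ on which the form is nonnegative. Hence there is a $k$-dimensional $E\subseteq X_{-}$ with $H+\varphi\ge0$ on $E\oplus X_{+}$. Expanding $D(G_{n}(u^{2})-\varphi)\ge0$ gives $\int u^{2}G_{n}(u^{2})\ge2\int\varphi u^{2}-D(\varphi)$, and so
\[
I(u)\ge\frac12\langle(H+\varphi)u,u\rangle-\frac14D(\varphi)-C\eps\ge-\frac{d_{k}}{4}-C\eps\qquad\text{on }E\oplus X_{+}.
\]
Thus $\max_{E}\Phi\le d_{k}/4+C\eps$. Lemma \ref{morse} and \eqref{schur} give a critical point $u\ne0$ with the stated property of $I''(u)$ and with $-I(u)\le d_{k}/4+C\eps$. By \eqref{R1},
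\[
-I(u)=\frac12I'(u)u-I(u)\ge\frac14D(\phi)-C\eps.
\]
Together with Lemma \ref{apriori} this proves \eqref{upper}.
\end{proof}

We come to the main estimate. Although the Coulomb energy of $u$ is only known to be $O(L)$, its short-range part is $O(\eps)$.

\begin{proposition}\label{short}
Let $\eps$ be small, $r=\eps^{-2}$, and let $L\ge r$ be large enough, depending on $\eps$. If $u$ is given by Proposition \ref{exist} and $\psi=G_{r}(u^{2})$, then
\[
\int\psi\,u^{2}\dd x\le C\eps,
\]
with $C$ independent of $\eps$, $L$ and $n$.
\end{proposition}

\begin{proof}
Let $\bar\phi=\phi-\psi=(G_{n}-G_{r})(u^{2})$. Both $\psi$ and $\bar\phi$ take values in $[0,\Lambda]$. Since $0\le G_{n}-G_{r}\le G_{n}$ as Fourier multipliers,
\begin{equation}\label{gain}
D(\bar\phi)\le\int\bar\phi\,u^{2}\dd x=D(\phi)-\int\psi\,u^{2}\dd x\le d_{k}+C\eps-\int\psi\,u^{2}\dd x.
\end{equation}
We show that $\bar\phi$ alone moves almost $k$ eigenvalues. The kernel of $G_{r}$ is positive and symmetric, so $\int uv\,G_{r}(uv)\le\int\psi v^{2}$. Let $Tv=u\,(G_{n}-G_{r})(uv)$. From \eqref{hess} and \eqref{R2},
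\[
I''(u)[v,v]\le\langle(H+\bar\phi+W)v,v\rangle+2\langle Tv,v\rangle,\qquad W:=3\psi+Cu^{2}.
\]
By \eqref{kernel} and \eqref{upper}, $T$ is a nonnegative operator on $L^{2}$ with trace at most $CL/r$. Put $t=\eps/L$. Then $T$ has at most $CL/(rt)=C\eps L^{2}$ eigenvalues larger than $t$, and Proposition \ref{exist} yields
\[
\ind(H+\bar\phi+2t+W)\le\nu-k+C\eps L^{2}.
\]
We have $\int W\dd x=(3r^{2}+C)|u|_{2}^{2}\le Cr^{2}L$ and $D(\bar\phi)\le CL$. So Lemma \ref{count} applies with $K=Cr^{2}$ and $\varphi=\bar\phi+2t$. Combining it with Lemma \ref{shift}, we get for large $L$ and $s=24\Lambda t/\beta^{2}$
\[
\ind(H+(1+s)\bar\phi)\le\ind(H+\bar\phi+3t)\le\nu-k+C\eps L^{2}.
\]
Note that $K$ affects only how large $L$ must be, and not the constant $C$. Now \eqref{slope} gives $(1+s)^{2}D(\bar\phi)\ge d_{k}-C\eps$. Since $sD(\bar\phi)\le C\eps$, we obtain $D(\bar\phi)\ge d_{k}-C\eps$, and the claim follows from \eqref{gain}.
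\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $u$, $r$, $\psi$ be as in Proposition \ref{short}. We first show that the truncations are inactive for small $\eps$. Let $\tau=|u|_{\infty}$. By Lemma \ref{apriori}, $|u|\ge\tau/2$ on a ball of radius $c\tau$, so $\int\psi u^{2}\ge c\tau^{9}$. Using also the interpolation inequality $|\nabla\phi|_{\infty}^{2}\le C|\phi|_{\infty}|\Delta\phi|_{\infty}\le C(\tau^{2}+n^{-2})$, we get
\begin{equation}\label{small}
|u|_{\infty}+|\nabla\phi|_{\infty}\le C\eps^{1/9}.
\end{equation}
Given $\eta>0$, take $\rho$ from Lemma \ref{local} with $K=\Lambda$. Fix $x$ and let $\lambda=\phi(x)$. By \eqref{R1} and \eqref{small},
\[
|(H+\lambda)u|=|(\lambda-\phi)u+h_{u}|\le C\rho\,\eps^{1/9}|u|\qquad\text{in }B_{\rho}(x).
\]
If $\eps$ is small, depending on $\eta$, then $r\ge\rho$ and Lemma \ref{local} gives
\[
u^{2}(x)\le\left(\eta+C\rho^{5/2}\eps^{1/9}\right)^{2}\int_{B_{\rho}(x)}\frac{u^{2}(y)}{1+|x-y|}\dd y\le C\eta^{2}\psi(x).
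\]
Hence $\int u^{4}\le C\eta^{2}\int\psi u^{2}\le C\eta^{2}\eps$, with $C$ independent of $\eta$ and $\eps$. We fix $\eta$ so that $C\eta^{2}\le1$. Then for all small $\eps$
\begin{equation}\label{L4}
P(u)\le\int u^{4}\dd x\le\eps,\qquad|u|_{\infty}\le1,
\end{equation}
and therefore $Hu+\phi u=f(u)$, with the original $f$.

Now fix $\eps$ and $L$, and let $n\to\infty$. Since $u\ne0$, the equation and \eqref{gap} give $\beta\le|\phi|_{\infty}+C|u|_{\infty}^{2}$, so $|\phi|_{\infty}\ge\beta/2$ by \eqref{small}. Splitting $G_{n}=G_{s}+(G_{n}-G_{s})$ and using \eqref{kernel},
\begin{equation}\label{nonvan}
\frac\beta2\le|\phi|_{\infty}\le s^{2}|u|_{\infty}^{2}+\frac Cs|u|_{2}^{2}\qquad\text{for }1\le s\le n.
\end{equation}
Taking $s$ to be a large multiple of $L$ we find $|u|_{\infty}\ge c/L$. After a lattice translation, the maximum of $|u|$ is attained in $[0,1]^{3}$. The functions $u$ and $\phi$ are bounded and Lipschitz uniformly in $n$, so along a subsequence they converge locally uniformly to a solution $(u_{\eps},\phi_{\eps})$ of \eqref{SP} in the sense of distributions, with $u_{\eps}\ne0$. By \eqref{upper} and the equation, $u_{\eps}\in H^{2}(\R^{3})$. The Sobolev inequality $|\phi|_{6}^{2}\le CD(\phi)$ holds on $\T_{n}$ uniformly in $n$, by scaling. Hence $\phi_{\eps}\in L^{6}(\R^{3})$ and $\phi_{\eps}=\phi_{u_{\eps}}$.

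Finally let $\eps\to0$, with norms now taken over $\R^{3}$. By \eqref{small}, $|u_{\eps}|_{\infty}\to0$. The proof of \eqref{nonvan} applies to $u_{\eps}$ on $\R^{3}$ for every $s\ge1$, which forces $|u_{\eps}|_{2}\to+\infty$. By \eqref{L4} and the last line of the proof of Lemma \ref{apriori},
\[
J(u_{\eps})=-\frac14\int\phi_{\eps}\,u_{\eps}^{2}\dd x+\int\left[\frac12f(u_{\eps})u_{\eps}-F(u_{\eps})\right]\mathrm{d}x\le-c|u_{\eps}|_{2}^{2}+C\eps\to-\infty.\qedhere
\]
\end{proof}

\begin{remark}
The assumption $\inf\sigma(H)<0$ is necessary. If $H$ is positive definite, testing \eqref{SP} with $u$ shows that there is no nontrivial solution of small amplitude, and none at all if $f(t)t\le0$.
\end{remark}

\section{The subcubic case}

In this section we assume $(V_{0})$, $(V_{1})$ and $f(t)=|t|^{p-1}t$ with $p\in\left]2,3\right[$. We work on $\R^{3}$, and $\|\cdot\|$ now denotes the norm of $H^{2}(\R^{3})$. As before $\beta=\operatorname{dist}(0,\sigma(H))$. The idea of using the number of spikes as a large parameter is due to Wei and Yan \cite{WY}; see \cite{DPV} for Schr\"odinger-Poisson systems with radial coefficients.

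Let $G=(-\Delta)^{-1}$ and $[u]=|\phi_{u}|_{\infty}^{1/2}$. This is a norm, and $[u]\le C(|u|_{2}+|u|_{\infty})\le C\|u\|$. From $|G(uv)|^{2}\le\phi_{u}\phi_{v}$ and $\int\phi_{v}w^{2}=\int\phi_{w}v^{2}$ we get
\begin{equation}\label{tri}
|G(uv)|_{\infty}\le[u]\,[v],\qquad|G(uv)\,w|_{2}\le[u]\,[w]\,|v|_{2}.
\end{equation}
The map $\cS(u)=Hu+\phi_{u}u-f(u)$ is of class $C^{1}$ from $H^{2}$ to $L^{2}$. Its derivative is the self-adjoint operator
\[
\cL_{u}v=\left(H+\phi_{u}-f'(u)\right)v+2G(uv)\,u.
\]
By \eqref{tri} and $p>2$, as long as $[\cdot]+|\cdot|_{\infty}$ stays bounded on $u$ and $\tilde u$, we have
\begin{equation}\label{lip}
|(\cL_{u}-H)v|_{2}\le C|v|_{2},\qquad|(\cL_{u}-\cL_{\tilde u})v|_{2}\le C\|u-\tilde u\|\,|v|_{2}.
\end{equation}
These constants do not depend on the mass of $u$.

We first construct a single spike, in the manner of \cite{FW}; see also \cite{IV}. Let $W$ be the positive radial solution of $-\Delta W+W=W^{p}$ in $H^{1}(\R^{3})$. We use the known fact that the kernel of $\cM_{0}=-\Delta+1-pW^{p-1}$ is spanned by the derivatives $\partial_{i}W$; see \cite{Kwong} and \cite[Chapter 4]{AM}.

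\begin{lemma}\label{spike}
For every large $\lambda_{0}$ there is a $C^{1}$ curve $\lambda\mapsto U_{\lambda}\in H^{2}\setminus\{0\}$, defined near $\lambda_{0}$, such that $\cS(U_{\lambda})+\lambda U_{\lambda}=0$ and $|U_{\lambda}|+|\nabla U_{\lambda}|\le C_{\lambda_{0}}e^{-|x|}$. Moreover $\cL_{U_{\lambda_{0}}}+\lambda_{0}:H^{2}\to L^{2}$ is invertible, and $M(\lambda)=|U_{\lambda}|_{2}^{2}$ satisfies
\begin{equation}\label{mass}
\lambda_{0}|M'(\lambda_{0})|<M(\lambda_{0}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps=\lambda_{0}^{-1/2}$ and $U(y+\eps x)=\eps^{-2/(p-1)}w(x)$. The equation $\cS(U)+\lambda_{0}U=0$ becomes
\[
\mathcal{E}_{\eps}(w,y):=-\Delta w+w+\eps^{2}V(y+\eps x)\,w+\eps^{\frac{4(p-2)}{p-1}}\phi_{w}w-f(w)=0.
\]
For $(w,y,\alpha)\in H^{2}\times\R^{3}\times\R^{3}$ consider
\[
\mathcal{F}_{\eps}(w,y,\alpha)=\left(\mathcal{E}_{\eps}(w,y)-\alpha\cdot\nabla w,\ \int w\,\nabla W\dd x,\ \int\nabla V(y+\eps x)\,w^{2}\dd x\right).
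\]
This map and its differential in $(w,y,\alpha)$ are continuous up to $\eps=0$. If $y_{0}$ is a nondegenerate critical point of $V$, then $\mathcal{F}_{0}(W,y_{0},0)=0$, and the differential at this point,
\[
(z,b,a)\mapsto\left(\cM_{0}z-a\cdot\nabla W,\ \int z\,\nabla W\dd x,\ |W|_{2}^{2}\,D^{2}V(y_{0})\,b\right),
\]
is an isomorphism onto $L^{2}\times\R^{3}\times\R^{3}$. So for small $\eps$ the map $\mathcal{F}_{\eps}$ has a zero $(w,y,\alpha)$, which tends to $(W,y_{0},0)$ as $\eps\to0$. Testing the first component with $\alpha\cdot\nabla w$ gives
\[
|\alpha\cdot\nabla w|_{2}^{2}=-\frac{\eps^{3}}{2}\,\alpha\cdot\int\nabla V(y+\eps x)\,w^{2}\dd x=0.
\]
Hence $\alpha=0$ and $\mathcal{E}_{\eps}(w,y)=0$.

Let $\cM_{\eps}=\partial_{w}\mathcal{E}_{\eps}(w,y)$, a Fredholm operator of index zero. Differentiating the equation we get $\cM_{\eps}\nabla w=-\eps^{3}\nabla V(y+\eps x)w$. Suppose that $\cM_{\eps}z=\kappa w$ with $\kappa\in\R$. Testing with $\nabla w$ gives $\int\nabla V(y+\eps x)wz\dd x=0$. Choose $b\in\R^{3}$ so that $\tilde z=z+b\cdot\nabla w$ is orthogonal to $\nabla W$. An integration by parts in the third component then shows that
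\[
D\mathcal{F}_{\eps}(w,y,0)\,(\tilde z,\eps b,0)=(\kappa w,0,0).
\]
For $\kappa=0$ this forces $z=0$, so $\cM_{\eps}$ is invertible. Hence $\cL_{U}+\lambda_{0}$ is invertible, and the implicit function theorem gives the curve $U_{\lambda}$, with $(\cL_{U}+\lambda_{0})\partial_{\lambda}U_{\lambda}=-U$ at $\lambda_{0}$. For $\kappa=1$ it shows that $\tilde z$ converges, as $\eps\to0$, to the radial solution $z_{0}=-\frac{1}{p-1}W-\frac12x\cdot\nabla W$ of $\cM_{0}z_{0}=W$. Since $\int zw=\int\tilde zw$,
\[
\frac{\lambda_{0}M'(\lambda_{0})}{M(\lambda_{0})}=-\frac{2\int zw\dd x}{|w|_{2}^{2}}\to-\frac{2\int z_{0}W\dd x}{|W|_{2}^{2}}=\frac{2}{p-1}-\frac32\in\left]-\frac12,\frac12\right[,
\]
which proves \eqref{mass}. Finally, for $\lambda$ near $\lambda_{0}$ we have $(-\Delta+1)|U_{\lambda}|\le0$ outside a fixed ball. The decay follows from the maximum principle and elliptic estimates.
\end{proof}

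We fix such a $\lambda_{0}$ with $\lambda_{0}\ge4(|V|_{\infty}+2)$ and write $U=U_{\lambda_{0}}$, $M_{0}=M(\lambda_{0})$. From now on constants may depend on $\lambda_{0}$. We place $N$ spikes near the sphere of radius
\[
L=\frac{NM_{0}}{4\pi\lambda_{0}},
\]
on which their total charge, if spread uniformly, would generate the potential $\lambda_{0}$.

\begin{lemma}\label{points}
Along a sequence $N\to\infty$ there are points $x_{1},\dots,x_{N}\in\Z^{3}$ and numbers $\lambda_{1},\dots,\lambda_{N}$ with the following properties. We have $\big||x_{i}|-L\big|\le1$, and $|x_{i}-x_{j}|\ge c\sqrt L$ for $i\ne j$. With $g_{ij}=(4\pi|x_{i}-x_{j}|)^{-1}$ for $i\neq j$ and $g_{ii}=0$, uniformly in $i$,
\begin{equation}\label{sums}
\sum_{j}g_{ij}\to\frac{\lambda_{0}}{M_{0}},\qquad\sum_{j}g_{ij}^{2}\le C\,\frac{\log L}{L},\qquad\lambda_{i}=\sum_{j}g_{ij}M(\lambda_{j})\to\lambda_{0}.
\end{equation}
\end{lemma}

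\begin{proof}
Let $l$ be a large integer. On the parallel of the unit sphere with colatitude $\vartheta=\pi a/l$, $a=1,\dots,l-1$, take $\lceil l\sin\vartheta\rceil$ equally spaced points. The resulting $N\simeq l^{2}$ points are $c/l$-separated and become uniformly distributed as $l\to\infty$. We dilate them by $L$ and replace each one by a nearest lattice point $x_{i}$.

By separation, at most $Cs^{2}/L$ points $x_{j}\ne x_{i}$ lie within distance $s$ of $x_{i}$. This gives the second relation in \eqref{sums}. It also shows that the points within distance $\delta L$ contribute at most $C\delta$ to $\sum_{j}g_{ij}$. The first relation then follows from uniform distribution and Newton's theorem. By \eqref{mass}, the map $(\lambda_{i})\mapsto(\sum_{j}g_{ij}M(\lambda_{j}))$ is a contraction in the maximum norm on a small cube centered at $(\lambda_{0},\dots,\lambda_{0})$, with side and contraction constant independent of $N$. It moves the center by $o(1)$, so it has a fixed point at distance $o(1)$ from the center.
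\end{proof}

Fix $\zeta\in C_{c}^{\infty}(B_{1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $\rho=L^{1/4}$ and define
\[
u_{i}(x_{i}+x)=\zeta(x/\rho)\,U_{\lambda_{i}}(x),\qquad u_{*}=\sum_{i=1}^{N}u_{i}.
\]
The balls $B_{2\rho}(x_{i})$ are disjoint, and for $i\ne j$
\begin{equation}\label{dipole}
\left|\frac1{4\pi|x-y|}-g_{ij}\right|\le C\rho\,g_{ij}^{2}\qquad\text{if }x\in B_{2\rho}(x_{i}),\ y\in B_{2\rho}(x_{j}).
\end{equation}
The errors due to the cut-off are $O(e^{-c\rho})$. Therefore, by \eqref{sums},
\begin{equation}\label{background}
\sum_{j\ne i}\phi_{u_{j}}=\lambda_{i}+O(L^{-3/4}\log L)\quad\text{in }B_{2\rho}(x_{i}),\qquad|\cS(u_{*})|_{2}^{2}\le CNL^{-3/2}\log^{2}L\to0.
\end{equation}
Since $\phi_{u_{*}}$ attains its maximum on $\supp u_{*}$, we also have $[u_{*}]+|u_{*}|_{\infty}\le C$. Moreover $|u_{*}|_{2}^{2}=(4\pi\lambda_{0}+o(1))L$, so $\phi_{u_{*}}\ge\lambda_{0}/4$ in $B_{2L}$. Letting $\Theta=0$ in $B_{2L}$ and $\Theta=\lambda_{0}$ outside, we obtain
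\begin{equation}\label{barrier}
V+\Theta+\phi_{u_{*}}\ge2\qquad\text{in }\R^{3}.
\end{equation}
We first solve the problem with $V$ replaced by $V+\Theta$, which removes the resonances.

\begin{proposition}\label{inner}
For large $L$ there exists $\bar u\in H^{2}$ such that $\cS(\bar u)+\Theta\bar u=0$, $\|\bar u-u_{*}\|\to0$, and
\begin{equation}\label{inv}
\|v\|\le C\,|(\cL_{\bar u}+\Theta)v|_{2}\quad\text{for }v\in H^{2},\qquad|\bar u(x)|\le e^{1.1L-|x|}\quad\text{for }|x|\ge1.1L.
\end{equation}
\end{proposition}

\begin{proof}
We first prove the linear estimate with $u_{*}$ in place of $\bar u$. If it fails, then along a sequence $L\to\infty$ there are $v$ with $\|v\|=1$ and $h:=(\cL_{u_{*}}+\Theta)v\to0$ in $L^{2}$. Set
\[
v_{i}(x)=\zeta\left(\frac{x}{2\rho}\right)v(x_{i}+x),\qquad a_{i}=2\int u_{i}v\dd x,\qquad b_{i}=\sum_{j}g_{ij}a_{j}.
\]
The $\ell^{2}$ operator norm of a symmetric matrix with nonnegative entries is at most its largest row sum. Hence $(a_{i})$ and $(b_{i})$ are bounded in $\ell^{2}$. Localizing the equation for $v$ we get
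\[
(\cL_{U}+\lambda_{0})v_{i}+b_{i}U=e_{i},\qquad\sum_{i}|e_{i}|_{2}^{2}\to0.
\]
Indeed, besides the localization of $h$, the error $e_{i}$ has three parts. The commutator of $\Delta$ with the cut-off is $O(\rho^{-1})\|v\|_{H^{1}(B_{2\rho}(x_{i}))}$. Replacing $u_{i}(x_{i}+\cdot)$ by $U$, and $\sum_{j\ne i}\phi_{u_{j}}$ by $\lambda_{0}$, costs $o(1)(|v_{i}|_{2}+|b_{i}|)$ by \eqref{lip} and \eqref{background}. Replacing $2G(u_{j}v)$ by $g_{ij}a_{j}$ for $j\ne i$ costs $C\rho\sum_{j}g_{ij}^{2}|v_{j}|_{2}$ by \eqref{dipole}. All three tend to $0$ in $\ell^{2}$.

By Lemma \ref{spike}, $\sum_{i}\|v_{i}-b_{i}\,\partial_{\lambda}U_{\lambda}|_{\lambda=\lambda_{0}}\|^{2}\to0$. Multiplying by $2u_{i}(x_{i}+\cdot)$ and integrating, we get $a_{i}-M'(\lambda_{0})b_{i}\to0$ in $\ell^{2}$. By \eqref{mass} and \eqref{sums}, the norm of the matrix $(M'(\lambda_{0})g_{ij})$ stays below a constant less than $1$. Hence $(a_{i})$ and $(b_{i})$ tend to $0$, and so $v\to0$ in $L^{2}(\supp u_{*})$. Now \eqref{barrier} gives
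\[
2|v|_{2}^{2}\le\int hv\dd x+\int f'(u_{*})v^{2}\dd x\to0,
\]
and then $\|v\|\le C(|h|_{2}+|v|_{2})\to0$, a contradiction.

The self-adjoint operator $\cL_{u_{*}}+\Theta$ is thus invertible, uniformly in $L$. By \eqref{lip} and \eqref{background}, the contraction principle gives $\bar u$ with $\|\bar u-u_{*}\|\to0$, as well as the first estimate in \eqref{inv}. In particular $\bar u-u_{*}$ and $\phi_{\bar u}-\phi_{u_{*}}$ tend to $0$ uniformly. By \eqref{barrier}, outside $B_{1.1L}$ we have $|\bar u|\le1$ and $(-\Delta+1)|\bar u|\le0$. The second estimate follows by comparison.
\end{proof}

We call a quantity {\em negligible} if it is $O(e^{-cL})$ for some $c>0$ independent of $L$. Let $B=B_{1.2L}$. By \eqref{inv}, the restriction of $\bar u$ to $\R^{3}\setminus B$ is negligible in $L^{2}\cap L^{\infty}$, and $\cS(\bar u)=-\Theta\bar u$ is negligible in $L^{2}$.

The operator $\cL:=\cL_{\bar u}$ need not be invertible. Fix $0<\delta\le\min\{\beta/4,1/2\}$, independent of $L$, such that $|(\cL+\Theta)v|_{2}\ge2\delta|v|_{2}$ for all $v\in H^{2}$. Let $Y$ be the spectral subspace of $\cL$ for $[-\delta,\delta]$, and let $\Pi$ be the $L^{2}$-orthogonal projection onto $Y$.

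\begin{lemma}\label{modes}
For large $L$ we have $\dim Y\le CL^{3}$, and every $w\in Y$ satisfies
\[
\|w\|\le C|w|_{2},\qquad|w|_{2}^{p+1}\le CL^{3}|w|_{p+1}^{p+1},\qquad\|w\|_{L^{2}(B)}\le Ce^{-cL}|w|_{2}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from $|\cL w|_{2}\le\delta|w|_{2}$ and \eqref{lip}. Let $K\ge2$. Outside $B_{KL}$ we have $\phi_{\bar u}\le C/K+o(1)$, and $\bar u$ is negligible. Splitting $w$ accordingly and using \eqref{tri}, we get
\[
\frac{3\beta}{4}|w|_{2}\le|(\cL-H)w|_{2}\le C\|w\|_{L^{2}(B_{KL})}+\left(\frac CK+o(1)\right)|w|_{2}.
\]
So $|w|_{2}\le C\|w\|_{L^{2}(B_{KL})}$ for a fixed large $K$. The second inequality follows by H\"older's inequality, since $p<3$. Cover $B_{KL}$ by $CL^{3}$ cubes of small fixed side. If $w\in Y$ has zero mean on each of them, the Poincar\'e inequality forces $w=0$. Hence $\dim Y\le CL^{3}$.

In view of this bound, it suffices to prove the last inequality for an eigenfunction: $\cL w=\mu w$, $|\mu|\le\delta$, $|w|_{2}=1$. Then $|w|_{\infty}\le C$. In the annulus $1.2L<|x|<2L$,
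\[
-\Delta w+\left(V+\phi_{\bar u}-f'(\bar u)-\mu\right)w=-2G(\bar uw)\,\bar u.
\]
The coefficient of $w$ is at least $1$ by \eqref{barrier}, and the right hand side is negligible. Comparison with $C(e^{(1.2L-|x|)/2}+e^{(|x|-2L)/2}+e^{-cL})$ and elliptic estimates show that $w$ and $\nabla w$ are negligible for $1.4L\le|x|\le1.8L$. Let $\chi$ be a cut-off function at scale $L$, equal to $1$ on $B_{1.4L}$ and supported in $B_{1.8L}$. Then
\[
(\cL+\Theta-\mu)(\chi w)=-2\nabla\chi\cdot\nabla w-w\Delta\chi+2G(\bar uw)(1-\chi)\bar u-2G\big((1-\chi)\bar uw\big)\bar u,
\]
which is negligible in $L^{2}$ by \eqref{tri}. By the choice of $\delta$, $|\chi w|_{2}$ is negligible too.
\end{proof}

The final step adapts an argument of Bahri and Berestycki \cite{BB} on perturbations of even functionals.

\begin{proof}[Proof of Theorem \ref{thB}]
Let $t=e^{-\kappa L}$, with $\kappa>0$ so small that all the negligible quantities above are $O(t^{4})$. Write $\cS(\bar u+v)=\cS(\bar u)+\cL v+\mathcal{N}(v)$, where
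\[
\mathcal{N}(v)=\phi_{v}\bar u+2G(\bar uv)\,v+\phi_{v}v-\left[f(\bar u+v)-f(\bar u)-f'(\bar u)v\right].
\]
By \eqref{lip}, the differential of $\mathcal{N}:H^{2}\to L^{2}$ is $O(\|v\|)$ for $\|v\|\le1$. The operator $\cL:H^{2}\cap Y^{\perp}\to Y^{\perp}$ is invertible uniformly in $L$. So for $w\in Y$ with $|w|_{2}\le t$, the contraction principle gives $z=z(w)\in H^{2}\cap Y^{\perp}$, of class $C^{1}$ in $w$, such that
\[
(1-\Pi)\,\cS(\bar u+w+z)=0,\qquad\|z\|\le Ct^{2}.
\]
The function $j(w)=J(\bar u+w+z(w))-J(\bar u+z(0))$ has gradient $\nabla j(w)=\Pi\,\cS(\bar u+w+z(w))$. Each of its critical points therefore gives a solution $u$ of \eqref{SP} with $|u|_{2}^{2}=(4\pi\lambda_{0}+o(1))L$. It remains to find a critical point for every large $L$. If $Y=\{0\}$ there is nothing to prove.

We claim that
\begin{equation}\label{expansion}
\nabla j(w)=\cL w-\Pi f(w)+O(t^{3})\qquad\text{in }L^{2}.
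\end{equation}
Let $v=w+z$. By the last inequality in Lemma \ref{modes}, the restriction of $\mathcal{N}(v)+f(w)$ to $B$ has a negligible projection on $Y$. So it suffices to show that $\mathcal{N}(v)+f(w)=O(t^{3})$ in $L^{2}(\R^{3}\setminus B)$. On this set $\phi_{v}\bar u$ is negligible, and the bracket in $\mathcal{N}(v)$ differs from $f(v)$ by $O(|\bar u|)$, which is negligible. The term $G(\bar uw)v$ is negligible by \eqref{tri}, because $w$ is negligible in $B$ and $\bar u$ is negligible outside. The remaining terms $G(\bar uz)v$, $\phi_{v}v$ and $f(v)-f(w)$ are $O(t^{3})$. This proves \eqref{expansion}.

Consider the even function
\[
j_{0}(w)=\frac12\langle\cL w,w\rangle-\frac1{p+1}|w|_{p+1}^{p+1},\qquad w\in Y.
\]
Let $\tilde j=j_{0}+\chi(|w|_{2}/t)(j-j_{0})$, where now $\chi$ is a fixed smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,+\infty[$. By \eqref{expansion},
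\[
|\tilde j-j_{0}|+|\langle\nabla\tilde j(w)-\nabla j_{0}(w),w\rangle|\le\eta:=Ct^{4}\qquad\text{on }Y.
\]
Suppose that $j$ has no critical point with $|w|_{2}<t/2$. Then by Lemma \ref{modes} every critical point $w$ of $\tilde j$ satisfies
\[
\tilde j(w)=\tilde j(w)-\frac12\langle\nabla\tilde j(w),w\rangle\ge\left(\frac12-\frac1{p+1}\right)|w|_{p+1}^{p+1}-\eta>b:=cL^{-3}t^{p+1}.
\]
Here we used that $p+1<4$ and that $t$ is exponentially small. For the same reason, for large $L$,
\begin{equation}\label{room}
b>(2\dim Y+1)\,\eta.
\end{equation}
The function $\tilde j$ tends to $-\infty$ at infinity and has no critical value in $\left]-\infty,b\right]$. Hence $\max\tilde j>b$, and by the deformation lemma $\{\tilde j\ge s'\}$ retracts onto $\{\tilde j\ge s\}$ whenever $s'\le s\le b$. Every continuous map from a sphere into $\{\tilde j\ge s\}$ extends to the ball with values in $Y$. Composing with a retraction, it thus extends with values in $\{\tilde j\ge s\}$.

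We now construct, by induction on $i\ge0$, odd continuous maps
\[
\gamma_{i}:S^{i}\to\{j_{0}\ge b-(2i+1)\eta\}.
\]
For $i=0$ we take $\pm w$, where $w$ is a maximum point of $\tilde j$. Given $\gamma_{i}$, its image lies in $\{\tilde j\ge b-(2i+2)\eta\}$. We extend it, with values in this set, to the upper hemisphere of $S^{i+1}$, and then to the lower hemisphere by oddness. Since $j_{0}$ is even and $j_{0}\ge\tilde j-\eta$, this gives $\gamma_{i+1}$. For $i=\dim Y$, \eqref{room} shows that $j_{0}>0$ on the image of $\gamma_{i}$. So $\gamma_{i}$ is an odd map from $S^{\dim Y}$ into $Y\setminus\{0\}$, which contradicts the Borsuk-Ulam theorem.
\end{proof}

\begin{remark}\label{sharp}
The bound $p>2$ in Theorem \ref{thB} is optimal, by an argument of Ruiz \cite{Ruiz}. Testing $-\Delta\phi_{u}=u^{2}$ with $|u|$ gives $2\int|u|^{3}\le\int(|\nabla u|^{2}+\phi_{u}u^{2})$. If $V\ge1$, every solution therefore satisfies $\int(u^{2}+2|u|^{3}-|u|^{p+1})\dd x\le0$. For $1<p\le2$ this forces $u=0$.
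\end{remark}

\begin{thebibliography}{99}

\bibitem{Ack} N. Ackermann, On a periodic Schr\"odinger equation with nonlocal superlinear part, Math. Z. 248 (2004) 423--443.

\bibitem{AH} S. Agmon, L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976) 1--38.

\bibitem{ADH} S. Alama, P. A. Deift, R. Hempel, Eigenvalue branches of the Schr\"odinger operator $H-\lambda W$ in a gap of $\sigma(H)$, Comm. Math. Phys. 121 (1989) 291--321.

\bibitem{AM} A. Ambrosetti, A. Malchiodi, Perturbation Methods and Semilinear Elliptic Problems on $\R^{n}$, Birkh\"auser, Basel, 2006.

\bibitem{AP} A. Azzollini, A. Pomponio, Ground state solutions for the nonlinear Schr\"odinger-Maxwell equations, J. Math. Anal. Appl. 345 (2008) 90--108.

\bibitem{BB} A. Bahri, H. Berestycki, A perturbation method in critical point theory and applications, Trans. Amer. Math. Soc. 267 (1981) 1--32.

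\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, Comm. Pure Appl. Math. 41 (1988) 1027--1037.

\bibitem{BF} V. Benci, D. Fortunato, An eigenvalue problem for the Schr\"odinger-Maxwell equations, Topol. Methods Nonlinear Anal. 11 (1998) 283--293.

\bibitem{Bie} B. Bieganowski, Existence of solutions for a large defocusing parameter in a strongly indefinite Schr\"odinger equation, arXiv:2609.23446.

\bibitem{BJS} B. Buffoni, L. Jeanjean, C. A. Stuart, Existence of a nontrivial solution to a strongly indefinite semilinear equation, Proc. Amer. Math. Soc. 119 (1993) 179--186.

\bibitem{CL} H. Chen, S. Liu, Standing waves with large frequency for 4-superlinear Schr\"odinger-Poisson systems, Ann. Mat. Pura Appl. 194 (2015) 43--53.

\bibitem{CX} S. Chen, L. Xiao, Existence of a nontrivial solution for a strongly indefinite periodic Schr\"odinger-Poisson system, arXiv:1404.2232.

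\bibitem{DPV} P. d'Avenia, A. Pomponio, G. Vaira, Infinitely many positive solutions for a Schr\"odinger-Poisson system, Nonlinear Anal. 74 (2011) 5705--5721.

\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986) 397--408.

\bibitem{IV} I. Ianni, G. Vaira, On concentration of positive bound states for the Schr\"odinger-Poisson problem with potentials, Adv. Nonlinear Stud. 8 (2008) 573--595.

\bibitem{JLC} L. Jeanjean, S. Le Coz, An existence and stability result for standing waves of nonlinear Schr\"odinger equations, Adv. Differential Equations 11 (2006) 813--840.

\bibitem{KS} W. Kryszewski, A. Szulkin, Generalized linking theorem with an application to a semilinear Schr\"odinger equation, Adv. Differential Equations 3 (1998) 441--472.

\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^{p}=0$ in $\R^{n}$, Arch. Rational Mech. Anal. 105 (1989) 243--266.

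\bibitem{LM} S. Liu, S. Mosconi, On the Schr\"odinger-Poisson system with indefinite potential and $3$-sublinear nonlinearity, J. Differential Equations 269 (2020) 689--712; arXiv:1905.11120.

\bibitem{LW} S. Liu, Y. Wu, Standing waves for 4-superlinear Schr\"odinger-Poisson systems with indefinite potentials, Bull. Lond. Math. Soc. 49 (2017) 226--234.

\bibitem{Pankov} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, Milan J. Math. 73 (2005) 259--287.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics. IV. Analysis of Operators, Academic Press, New York, 1978.

\bibitem{Ruiz} D. Ruiz, The Schr\"odinger-Poisson equation under the effect of a nonlinear local term, J. Funct. Anal. 237 (2006) 655--674.

\bibitem{Sol} J. P. Solovej, Universality in the Thomas-Fermi-von Weizs\"acker model of atoms and molecules, Comm. Math. Phys. 129 (1990) 561--598.

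\bibitem{SM} J. Sun, S. Ma, Ground state solutions for some Schr\"odinger-Poisson systems with periodic potentials, J. Differential Equations 260 (2016) 2119--2149.

\bibitem{SW} A. Szulkin, T. Weth, Ground state solutions for some indefinite variational problems, J. Funct. Anal. 257 (2009) 3802--3822.

\bibitem{Tanaka} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, Comm. Partial Differential Equations 14 (1989) 99--128.

\bibitem{Thomas} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973) 335--343.

\bibitem{WY} J. Wei, S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^{N}$, Calc. Var. Partial Differential Equations 37 (2010) 423--439.

\bibitem{ZLZ} L. Zhao, H. Liu, F. Zhao, Existence and concentration of solutions for the Schr\"odinger-Poisson equations with steep well potential, J. Differential Equations 255 (2013) 1--23.

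\bibitem{ZZ} L. Zhao, F. Zhao, On the existence of solutions for the Schr\"odinger-Poisson equations, J. Math. Anal. Appl. 346 (2008) 155--169.

\end{thebibliography}

\end{document}
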